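\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\lvert\cdot\rvert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Theta correspondence and unitarity]{Theta correspondence and preservation of unitarity over $p$-adic fields}
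\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an arbitrary irreducible unitary representation of a $p$-adic symplectic or even orthogonal group. Measure the size of the other member of the dual pair by the difference $l$ of the sizes of the two dual groups, and let $l_0$ be the value of $l$ at which $\pi$ first occurs. We prove that the theta lift of $\pi$ is unitary whenever $l\geq |l_0|$. In particular, every nonzero lift of $\pi$ to its going-up Witt tower is unitary. No condition is imposed on the matrix coefficients of $\pi$, and $\pi$ need not be of Arthur type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, let $W$ be a symplectic space over $F$, and let $V$ be a quadratic space of even dimension. Write $(G,G')$ for the groups $\Sp(W)$ and $\Or(V)$, taken in either order. The oscillator representation attaches to an irreducible representation $\pi$ of $G$ its \emph{theta lift} $\theta(\pi)$, which is either zero or an irreducible representation of $G'$. The lift is defined as a quotient of a space of smooth vectors, so it can fail to be unitary when $\pi$ is unitary. Deciding when unitarity is preserved is one of the oldest problems in the subject.

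Most known answers come from a construction of Li \cite{Li1}, who obtains the inner product on $\theta(\pi)$ by integrating matrix coefficients of $\pi$ against those of the oscillator representation. In the stable range, where $G$ is much smaller than $G'$, this works for all unitary $\pi$. The method was extended by Przebinda \cite{Pr}, He \cite{He}, Harris--Li--Sun \cite{HLS} and Barbasch--Ma--Sun--Zhu \cite{BMSZ}. Goffeng, Mesland and \c{S}eng\"un \cite{GMS} showed that, for tempered representations and in the stable range, it is an instance of Rieffel induction; see also the survey \cite{Se}. All of these results need the integral to converge. Outside the stable range this is a restriction on the growth of the matrix coefficients of $\pi$.

A second source of unitary lifts is the Adams conjecture. M{\oe}glin \cite{Mo1} and Baki\'c--Hanzer \cite{BH2} determined when the lift of a member of an Arthur packet lies in the expected Arthur packet. Unitary representations of good parity are of Arthur type, by Atobe--M\'inguez \cite{AM} and Hazeltine--Liu--Lo \cite{HLL}, so their lifts are unitary in the range found in \cite{BH2}. A general unitary representation, however, is not of Arthur type, and Li's integral for it may diverge.

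In this paper we prove a preservation theorem for the whole unitary dual. Its only hypothesis concerns the first occurrence of $\pi$.

\subsection{A blueprint}
After a further lift in the stable range we may assume that the lifts of $\pi$ along a Witt tower are representations $X_k$ of symplectic groups. They have the form $X_k=\beta\cdot\tau_k$, where $\tau_k$ is the good parity part and the remaining part $\beta$ does not depend on $k$. The $\tau_k$ are unitary by the results just quoted, and $X_k$ is unitary for large $k$ by Li's theorem. We descend from $k+2$ to $k$ using three ingredients.
\begin{itemize}
\item[(1)] The Laurent phenomenon for cluster algebras gives a unitary representation $U$ of a general linear group such that all constituents of $U\rtimes\beta$ are induced from Speh representations with small exponents. We call these constituents \emph{monomials}.
\item[(2)] For each monomial $m$, the representation $m\cdot\tau_k$ is unitary. This rests on a convexity property of Arthur packets.
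\item[(3)] A certain complementary series built on $X_{k+2}$ stays unitary up to its endpoint. A constituent at the endpoint forces the invariant form on $U\rtimes X_k$ to have the same sign on all the $m\cdot\tau_k$. Hence $X_k$ is unitary.
\end{itemize}
The main work is in (3), which comes down to showing that a ratio of $L$-values has the same sign for all monomials.

Proving unitarity at the end of a complementary series and then undoing a unitary induction is Tadi\'c's method for $\GL_n$ \cite{Ta1}. Multiplying an unknown unitary representation by Speh representations is a central device in \cite{AM} and in Lo's classification of the unitary representations of purely bad parity \cite{Lo}. The cluster structure behind (1) is that of Hernandez--Leclerc \cite{HL}.

\subsection{Main results}
Define the \emph{level} of the pair $(G,G')$ to be the odd integer
\[
l=\begin{cases}\dim V-\dim W-1 & \text{if } G=\Sp(W),\\ \dim W+1-\dim V & \text{if } G=\Or(V).\end{cases}
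\]
Fix $G$ and let $G'$ run through a Witt tower. Write $\theta_l(\pi)$ for the lift at level $l$, and $l_0(\pi)$ for the smallest $l$ with $\theta_l(\pi)\neq0$. The following is Theorem \ref{main} below.

\begin{itheorem}\label{thmA}
Let $\pi$ be an irreducible unitary representation of $G$. Then $\theta_l(\pi)$ is nonzero and unitary for every odd $l\geq |l_0(\pi)|$.
\end{itheorem}

The bound cannot be lowered to $|l_0(\pi)|-2$, even among positive levels; see Remark \ref{sharp}.

Witt towers of quadratic spaces come in pairs. When $G$ is orthogonal, the two ``towers'' are the lifts of $\pi$ and of $\pi\otimes\det$. In both cases the two first occurrences add up to $2$, by the conservation relation. A tower with $l_0(\pi)\geq 1$ is called a \emph{going-up} tower for $\pi$. Every $\pi$ has one, and Theorem \ref{thmA} applies to all of it.

\begin{icorollary}
Every nonzero theta lift of an irreducible unitary representation to a going-up tower is unitary.
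\end{icorollary}

One can also fix the dual pair.

\begin{icorollary}
Let $l\geq1$ and let $\pi$ be irreducible and unitary. If $\theta_l(\pi)$ is nonzero and not unitary, then $\pi$ already occurs at level $-l-2$ of the same tower.
\end{icorollary}

For example, take $\dim V=2n+2$. A unitary representation of $\Sp_{2n}(F)$ lifts to zero or to a unitary representation of $\Or(V)$, unless it is itself a lift from the space of dimension $2n-2$ in the tower of $V$. The stable range would require $\dim V\geq 4n$.

We treat only symplectic--even orthogonal pairs over $p$-adic fields, and we do not construct a Hilbert $C^*$-module implementing these lifts. The quoted results on Arthur packets depend on Arthur's classification \cite{Ar}.

\subsection{Structure of the paper}
Sections \ref{sec:back} and \ref{sec:theta} collect what we need about symplectic groups and the theta correspondence. Section \ref{sec:mon} gives the expansion into monomials. Section \ref{sec:sign} constructs the complementary series, and Section \ref{sec:irr} contains the convexity argument. The descent is carried out in Section \ref{sec:desc}.

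\section{Background on representations of symplectic groups}\label{sec:back}

Representations are smooth, and $\times$, $\rtimes$ denote normalized parabolic induction. For a representation $\Sigma$ of a general linear group we put $\Sigma_x=\Sigma\otimes|\det|^x$. We write $[X]$ for the class of $X$ in the Grothendieck group, and recall that $[\Sigma\rtimes X]=[\Sigma^\vee\rtimes X]$. The $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$ is $S_a$.

\subsection{Speh representations}
For $\rho$ unitary supercuspidal, $u_\rho(a,b)$ is the unitary Speh representation with Arthur parameter $\rho\boxtimes S_a\boxtimes S_b$. It is the trivial representation of $\GL_0$ if $ab=0$. For a quadratic character $\chi$ we put
\[
\chi_k=u_\chi(1,k)=\chi\circ{\det}_{\GL_k}.
\]
Let $u=u_\rho(a,b)$, let $u'$ be another unitary Speh representation, and let $x,x',\nu$ be real.
\begin{itemize}
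\item[(S1)] The product $u_x\times u'_{x'}$ is irreducible if $|x-x'|<1$, and also if $|x-x'|=1$ and $u\not\simeq u'$. For $\rho'$ unitary supercuspidal, $u_x\times\rho'_\nu$ is irreducible unless $\rho'\simeq\rho$ and $\nu=x\pm\frac{a+b}2$. A product of twisted Speh representations is irreducible if all pairwise products are \cite{Ta4,LM2}. If $|x|<\frac12$, then $u_x\times u_{-x}$ is unitary \cite{Ta1}.
\item[(S2)] We have (see \cite{LM1})
\[
[u_{1/2}\times u_{-1/2}]=[u_\rho(a,b+1)\times u_\rho(a,b-1)]+[u_\rho(a+1,b)\times u_\rho(a-1,b)].
\]
\item[(S3)] In the minimal nonzero Jacquet module of $u_x$, every constituent begins with $\rho_{x+(a-b)/2}$ and ends with $\rho_{x+(b-a)/2}$. The second exponent from either end differs by $\pm1$ from the exponent at that end \cite{KL}.
\end{itemize}

\subsection{The good parity part}\label{sec:gp}
Call $\rho_x$ \emph{good} if $\rho$ is self-dual, $2x\in\Z$, and $\rho\boxtimes S_{2|x|+1}$ is orthogonal. A unitary Speh representation with $\rho$ self-dual is \emph{good} if its supercuspidal support is good, and \emph{bad} otherwise. Thus $u_\chi(a,b)$ is good exactly when $a+b$ is even.

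An irreducible representation of a symplectic group is a subquotient of some $\rho^1\times\dots\times\rho^r\rtimes\kappa$ with $\rho^i$ and $\kappa$ supercuspidal. Fix $\kappa$. By Jantzen \cite[Theorem 9.3]{Ja}, the irreducible representations with this $\kappa$ are in bijection with pairs $(\beta,\tau)$ of such representations, where all $\rho^i$ are good for $\tau$ and none is good for $\beta$. We write $\beta\cdot\tau$ for the representation attached to the pair, and extend the notation bilinearly. Then
\begin{equation}\label{jantzen}
[\Sigma\rtimes(\beta\cdot\tau)]=\begin{cases}[\Sigma\rtimes\beta]\cdot\tau&\text{if no element of the support of $\Sigma$ is good},\\ \beta\cdot[\Sigma\rtimes\tau]&\text{if all of them are good.}\end{cases}
\end{equation}
The \emph{good parity part} $\tau$ is obtained by keeping only the good summands of the Langlands parameter. This description also defines the good parity part for $\Or(V)$.

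A representation is \emph{weakly real} if every $\rho^i$ is a real twist of a self-dual representation. Weakly real irreducible representations are Hermitian. Every $\beta$ can be written as $\Sigma\rtimes\beta'$ with $\beta'$ weakly real, in such a way that $\beta\cdot\tau=\Sigma\rtimes(\beta'\cdot\tau)$ is unitary if and only if $\Sigma$ and $\beta'\cdot\tau$ are \cite{Ta3}.

\subsection{Representations of Arthur type}
Members of Arthur packets, for bounded parameters, are unitary. We use two results on the unitary dual.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{AM}, \cite[Theorem 1.3]{HJLLZ}}]\label{AM}
\leavevmode
\begin{enumerate}
\item The good parity part of an irreducible unitary representation of a symplectic group is of Arthur type.
\item Let $\tau$ be of Arthur type and of good parity. Let $u^1,\dots,u^r$ be good or bad Speh representations, and let $0\leq x_i<\frac12$, with $x_i>0$ if $u^i$ is good. Then $u^1_{x_1}\times\dots\times u^r_{x_r}\rtimes\tau$ is unitary if and only if every good $w$ with $w\rtimes\tau$ reducible occurs an even number of times among the $u^i$.
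\end{enumerate}
\end{theorem}

Atobe \cite{At1} parametrizes the good parity Arthur packets by extended multi-segments. An extended multi-segment consists of one ordered list for each self-dual $\rho$. It defines an irreducible representation or zero, and nonvanishing is decided list by list. We will only modify the list belonging to one quadratic character $\chi$, and we write $\tau(\cS)$ for the representation when that list is $\cS$.

A summand $\chi\boxtimes S_a\boxtimes S_b$ of the parameter contributes a \emph{row} $([A,B],\mu)$, where
\[
A=\tfrac{a+b}2-1,\qquad B=\tfrac{a-b}2,\qquad \mu\equiv b \pmod 2 .
\]
In the notation of \cite{At1}, the $i$-th row has $\mu_i=(-1)^{\sum_{k<i}(b_k-1)}\eta_i(b_i-2l_i)$; compare \cite{AM,BS}. A list is \emph{standard} if the $B_i$ are nondecreasing. An \emph{exchange} swaps two adjacent rows whose segments are nested. It keeps the value $\mu$ of the smaller row and replaces the value $\mu'$ of the larger one by $2\mu-\mu'$. A list is \emph{coherent} if, after any sequence of exchanges, any two adjacent rows satisfy
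\begin{equation}\label{N}
|\mu-\mu'|\leq|A-A'|+|B-B'| .
\end{equation}
In these coordinates, the nonvanishing criterion of Xu and Atobe and the decomposition of unitary induction read as follows.

\begin{theorem}[{\cite{Xu}, \cite[Theorems 3.6 and 4.4]{At1}, \cite[Theorem 4.4]{At2}}]\label{rows}
\leavevmode
\begin{enumerate}
\item A standard list passes the nonvanishing test if and only if it is coherent and $|\mu_i|\leq\min(a_i,b_i)$ for all $i$.
\item Let $\cS$ be standard with $\tau(\cS)\neq0$, and let $w=u_\chi(a,b)$ be good, with segment $[A,B]$. Let $\cS[\mu]$ be obtained by inserting two copies of $([A,B],\mu)$ immediately after the rows with $B_i\leq B$. Then
\[
w\rtimes\tau(\cS)=\bigoplus_\mu\tau(\cS[\mu]),
\]
and the nonzero summands are pairwise inequivalent. For $\rho\neq\chi$ there is an analogous decomposition, with the insertion made in the list of $\rho$.
\end{enumerate}
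\end{theorem}

For odd $k\geq1$ and $\eta=\pm1$, let $z_k(\eta)=([\frac{k-1}2,-\frac{k-1}2],\eta)$ be the row attached to $\chi_k$.

\begin{lemma}\label{large}
If $\cS$ is coherent with $|\mu_i|\leq b_i$ for all $i$, then $(z_N(\eta),\cS)$ is coherent for all large odd $N$.
\end{lemma}

\begin{proof}
By \eqref{N}, exchanges in $\cS$ preserve the bounds $|\mu_i|\leq b_i$. The new row contains all the others, so it never changes their values. Its own value is always $\pm\eta$ plus twice the alternating sum of the values to its left, because exchanges among those rows preserve that sum. This value is bounded independently of $N$, so \eqref{N} holds for every pair involving the new row once $N$ is large.
\end{proof}

\subsection{Intertwining operators}
For irreducible representations $\Sigma,\Sigma'$ of general linear groups, write the standard intertwining operator $\Sigma\times\Sigma'\to\Sigma'\times\Sigma$ as
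\[
\frac{L(0,\Sigma\times\Sigma'^\vee)}{L(1,\Sigma\times\Sigma'^\vee)\,\varepsilon(0,\Sigma\times\Sigma'^\vee)}\ \sN(\Sigma,\Sigma'),
\]
with local factors defined by Langlands parameters. The normalized operators $\sN$ are meromorphic in the twists and satisfy the cocycle relations \cite{MW}. The following is standard.

\begin{lemma}\label{normal}
If $\Sigma\times\Sigma'$ is irreducible, then $\sN(\Sigma_s,\Sigma')$ is holomorphic and bijective at $s=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the standard module formed from all the segments of $\Sigma$ and $\Sigma'$, and let $\bar\lambda$ be the product of the same segments in the opposite order. Twist the segments of $\Sigma$ by $s$. The normalized long operator is holomorphic and nonzero at $s=0$. By the cocycle relations it factors as
\[
\lambda\longrightarrow\Sigma_s\times\Sigma'\xrightarrow{\ \sN(\Sigma_s,\Sigma')\ }\Sigma'\times\Sigma_s\longrightarrow\bar\lambda .
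\]
Each outer map comes from a part of a reduced factorization of the long operator, so it is holomorphic and nonzero at $s=0$. By irreducibility, the first is then surjective and the last is injective. Hence $\sN(\Sigma_s,\Sigma')$ has neither a zero nor a pole at $s=0$.
\end{proof}

\section{Theta correspondence}\label{sec:theta}

From now on $\chi$ is the discriminant character of $V$. It is constant along a Witt tower.

\subsection{Towers and first occurrence}
We use Howe duality \cite{Wa1,GT}, persistence of lifts along a tower \cite{Ku}, and the conservation relation \cite{SZ}. We also need the following two facts.
\begin{itemize}
\item[(T1)] Let $\pi$ be irreducible with good parity part $\pi_0$. Then $l_0(\pi)=l_0(\pi_0)$. For $l\geq l_0(\pi)$, the good parity part of $\theta_l(\pi)$ is $\theta_l(\pi_0)$, and the rest of its Langlands parameter is the corresponding part for $\pi$, twisted by $\chi$ \cite{AG,BH1}.
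\item[(T2)] Let $\sigma$ be irreducible and let $N$ be large, depending on $\sigma$. Then $\theta_N(\sigma)\neq0$. If $\sigma$ is unitary, then so is $\theta_N(\sigma)$ \cite{Li1}, and the big theta lift $\Theta_N(\sigma)$ is irreducible \cite[Corollary 7.3]{CZ}. If $\sigma$ is a representation of an orthogonal group and $\theta_N(\sigma)$ is unitary, then $\sigma$ is unitary. This is Li's classification of low rank representations \cite{Li2}, combined with Howe duality.
\end{itemize}

\begin{lemma}\label{gpA}
If $\pi$ is an irreducible unitary representation of $G$, then $\pi_0$ is of Arthur type.
\end{lemma}

\begin{proof}
For symplectic $G$ this is Theorem \ref{AM}(1). For orthogonal $G$, apply that theorem to $\theta_N(\pi)$. By (T1) it shows that $\theta_N(\pi_0)$ is unitary, so $\pi_0$ is unitary by (T2). Unitary representations of $\Or(V)$ of good parity are of Arthur type by \cite{HLL}.
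\end{proof}

\subsection{Symplectic models}\label{sec:model}
Fix odd integers $N'\gg N\gg0$. For a representation $\sigma$ of $G'$ at a level at most $N$, put $\mathsf s(\sigma)=\sigma$ if $G'$ is symplectic, and $\mathsf s(\sigma)=\theta_{N'}(\sigma)$ if $G'$ is orthogonal. For odd $k$ with $|l_0(\pi)|\leq k\leq N$, set
\[
X_k=\mathsf s(\theta_k(\pi)),\qquad\tau_k=\mathsf s(\theta_k(\pi_0)).
\]
These are representations of symplectic groups, and by (T2), $\theta_k(\pi)$ is unitary if and only if $X_k$ is. By Kudla's theorem on supercuspidal supports \cite{Ku} they all have the same $\kappa$. By (T1),
\[
X_k=\beta\cdot\tau_k ,
\]
where $\beta$ is independent of $k$, $N$ and $N'$.

\subsection{Lifts of representations of Arthur type}
We state the known results on the Adams conjecture in terms of rows.

\begin{theorem}[M{\oe}glin, Baki\'c--Hanzer]\label{adams}
Suppose that $\pi_0$ is of Arthur type. Then the $\tau_k$, for $|l_0(\pi)|\leq k\leq N$, are of Arthur type, and their lists for $\rho\neq\chi$ do not depend on $k$. There are a standard list $\cS$ and a sign $\eta$, independent of $k$, $N$ and $N'$, with the following properties.
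\begin{enumerate}
\item We have $\tau_k=\tau(\cS_k)$, where $\cS_k$ is the standard list obtained from
\[
(\cF,z_k(\eta),\cS)
\]
by exchanging $z_k(\eta)$ past the rows of $\cS$ with $B<-\frac{k-1}2$. Here $\cF$ is empty if $G'$ is symplectic, and is a single row $z_{N'}(\pm1)$ otherwise.
\item For $k\leq N-2$ we have $\tau_{k+2}\hookrightarrow\chi\ab^{-(k+1)/2}\rtimes\tau_k$.
\end{enumerate}
\end{theorem}

For the reader's convenience we locate these statements. At large levels, part (1) is \cite[Theorem 6.1]{Mo1}. Baki\'c and Hanzer lower the added block one step at a time, changing the order when necessary. Their Theorem A in \cite{BH2} identifies the result with the theta lift at all levels $k\geq d$, for an index $d$ that they define. Their Theorem B gives $d=l_0$ on a going-up tower and $d\leq -l_0$ on the other tower, so $d\leq|l_0|$ in both cases. We have written their recipe in Atobe's parametrization, using the dictionary of \cite[Theorem 6.6]{At1} and, for orthogonal groups, of \cite{HLL}. Part (2) is M{\oe}glin's embedding for two nonzero representations whose data differ by enlarging one row \cite[Theorem A]{Mo2}; see also \cite{HLL}.

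\subsection{A reducibility criterion}

\begin{lemma}\label{red}
Let $\pi_0$ be unitary and let $e\geq|l_0(\pi)|+2$ be odd. If $N$ is large compared with $e$, then $\chi_e\rtimes\tau_N$ is reducible.
\end{lemma}

\begin{proof}
Let $\xi=\chi_e$ if $G$ is symplectic, and let $\xi$ be the trivial character of $\GL_e$ otherwise. We first show that the semisimple representation $\xi\rtimes\pi_0$ is reducible.

By the conservation relation, $\pi_0$ occurs at level $e$ in both towers. Let $\sigma$ be one of the two lifts. Lift $\sigma$ back, again at level $e$, to the group carrying $\xi\rtimes\pi_0$. Evaluation at $0$ in the mixed model of the oscillator representation, together with Frobenius reciprocity, gives a nonzero map $\Theta_e(\sigma)\to\xi\rtimes\pi_0$. So $\theta_e(\sigma)$ is a summand of $\xi\rtimes\pi_0$. (If $\sigma$ is the lift of $\pi_0\otimes\det$, twist this map by $\det$.) The two summands so obtained occur at level $-e$, one in each tower. The conservation relation does not allow a single representation to do both, so they are inequivalent.

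Lifts at large level preserve this reducibility. Indeed, Kudla's filtration (cf.\ \cite[\S5]{CZ}) identifies the smooth vectors of $\operatorname{Hom}(\omega,\xi\rtimes\pi_0)$ with $\xi\chi\rtimes\Theta_N(\pi_0)^\vee$, where $\omega$ is the oscillator representation at level $N$. Each summand of $\xi\rtimes\pi_0$ contributes a nonzero summand, and $\Theta_N(\pi_0)$ is irreducible by (T2). So $\xi\chi\rtimes\theta_N(\pi_0)$ is reducible. If $G'$ is orthogonal, repeat the argument at level $N'$.
\end{proof}

\section{Expansion into monomials}\label{sec:mon}

Fix $\kappa$ as in Section \ref{sec:gp}.

\begin{definition}
An \emph{atom} is a representation $u_x$, where either $u$ is a good Speh representation and $0<x\leq\frac12$, or $u$ is a bad one and $0\leq x<\frac12$. A \emph{monomial} is a representation $m=\Sigma\rtimes\kappa$, where $\Sigma$ is a product of atoms in which no atom with $x=\frac12$ is repeated. We write $\deg_u m$ for the number of its atoms that are twists of $u$.

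A \emph{multiplier} is a product of bad Speh representations and of representations $u_x\times u_{-x}$, with $u$ good or bad and $0<x<\frac12$.
\end{definition}

By (S1), multipliers are irreducible and unitary. The support of an atom contains no good element.

\begin{lemma}\label{monomial}
A monomial $m=\Sigma\rtimes\kappa$ is irreducible, and $m\cdot\tau=\Sigma\rtimes\tau$. If $\tau$ is of Arthur type, then $m\cdot\tau$ is unitary if and only if $\deg_wm$ is even for every good $w$ such that $w\rtimes\tau$ is reducible.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{BS}, $m$ is irreducible provided that $u_x\times u'_{\pm x'}$ is irreducible for any two of its atoms and $u_x\rtimes\kappa$ is irreducible for each atom. The first condition follows from (S1). For the second, the ladder criterion of \cite{LT} applies, as the support of $u_x$ has no good element. It requires irreducibility of the product of the parts of $u_x$ and of $u_x^\vee$ formed by the segments with positive centre. These parts are twisted Speh representations whose lowest centres differ by less than $1$. Their product is irreducible by \cite{Ta4}. (See also \cite[Theorem 5.3]{At2}.)

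Now $m\cdot\tau=\Sigma\rtimes\tau$ by \eqref{jantzen}. Moving the exponents equal to $\frac12$ slightly to the left gives a continuous family of irreducible Hermitian representations, along which unitarity is constant. The last assertion therefore follows from Theorem \ref{AM}(2).
\end{proof}

\begin{proposition}\label{laurent}
Let $\beta$ be weakly real, with no good element in its support. There is a multiplier $U$ such that every irreducible constituent of $U\rtimes\beta$ is a monomial.
\end{proposition}

\begin{proof}
Consider a line $\mathcal L=\{\rho_{x+n}:n\in\Z\}$ that is not good, with $\rho$ self-dual. The Grothendieck ring of representations supported on $\mathcal L$ is a polynomial ring, generated by the twisted Steinberg representations. For each $(a,b)$ there is exactly one $s\in(-\frac12,\frac12]$ such that $u_\rho(a,b)_s$ is supported on $\mathcal L$. Call these representations the initial variables. Up to duality they are atoms.

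The twists of (S2) form the octahedron recurrence, with boundary value $1$ along $ab=0$. The initial variables are two consecutive time slices of this recurrence. One time step consists of commuting cluster mutations, at all $(a,b)$ with $a+b$ of a given parity, of the square grid quiver on $\Z_{>0}^2$. A given term needs only finitely many mutations. By the Laurent phenomenon \cite{FZ}, every twisted Speh representation on $\mathcal L$ is a Laurent polynomial, with integer coefficients, in the initial variables. Hence so is every element of the ring.

By the Langlands classification, $[\beta]$ is an integral combination of classes $[\lambda\rtimes\kappa]$, with $\lambda$ a product of twisted Steinberg representations on such lines. So there is a product $D$ of atoms for which $[D\times D\rtimes\beta]$ is an integral combination of classes $[\Sigma\rtimes\kappa]$, with $\Sigma$ a product of atoms. In these classes a repeated atom $w_{1/2}\times w_{1/2}$ may be replaced by $w_{1/2}\times w_{-1/2}$. By (S2) it may then be replaced by a sum of two products of bad Speh representations. Thus $[D\times D\rtimes\beta]$ is an integral combination of monomials. Monomials are irreducible, so all constituents of $D\times D\rtimes\beta$ are monomials.

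The same replacements show that $[D\times D\rtimes\beta]=\sum_i[U_i\rtimes\beta]$ for some multipliers $U_i$. Take $U=U_1$.
\end{proof}

For the rest of the paper we fix such a $U$ for $\beta$, and let $\cM$ be the finite set of monomials occurring in $U\rtimes\beta$. By \eqref{jantzen}, for every $\tau$ the constituents of $U\rtimes(\beta\cdot\tau)$ are the $m\cdot\tau$ with $m\in\cM$.

\section{Signs of complementary series}\label{sec:sign}

Throughout this section, $X=\beta\cdot\tau$ is unitary and $\beta$ is weakly real. Then $\tau$ is of Arthur type, and $U\rtimes X$ is an orthogonal sum of unitary representations $m\cdot\tau$ with $m\in\cM$.

\subsection{The sign of a monomial}
Let $u=u_\chi(a_0,b_0)$ be bad. For a unitary representation $Y$ of finite length, let
\[
M(y,Y):u_y\rtimes Y\longrightarrow u_{-y}\rtimes Y
\]
be the standard intertwining operator. It is natural in $Y$. After scaling by a constant depending only on $u$, it defines an invariant Hermitian form on $u_y\rtimes Y$ for real $y$ away from its poles \cite{Wa2}. If $Y=\Sigma\rtimes Y'$ with $\Sigma$ irreducible, the product formula gives
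\begin{equation}\label{product}
M(y,Y)=\frac{L(y,u\times\phi_\Sigma)}{L(1+y,u\times\phi_\Sigma)\,\varepsilon(y,u\times\phi_\Sigma)}\ \sN(\Sigma,u_{-y})\circ\bigl(\Sigma\rtimes M(y,Y')\bigr)\circ\sN(u_y,\Sigma),
\end{equation}
where $\phi_\Sigma$ is the sum of the parameters of $\Sigma$ and $\Sigma^\vee$. Suppose $\Sigma$ is a multiplier or a product of atoms. Then both operators $\sN$ are holomorphic and bijective for $0\leq y<\frac12$, by (S1) and Lemma \ref{normal}.

For a monomial $m=\Sigma\rtimes\kappa$ put
\[
\ell_m(y)=\frac{L(y,u\times\phi_\Sigma)}{L(1+y,u\times\phi_\Sigma)} .
\]
This function is real for real $y$. Let $\epsilon(u,m)\in\{\pm1\}$ be its sign for $y<\frac12$ close to $\frac12$.

\begin{lemma}\label{factor}
There is a meromorphic function $c(y)$, real on the real axis, such that for all $m\in\cM$,
\[
M(y,m\cdot\tau)=c(y)\,\ell_m(y)\,\cN_m(y).
\]
Here $\cN_m(y)$ is holomorphic and defines a positive definite form for $0\leq y<\frac12$, and $\cN_m(0)$ is a positive scalar.
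\end{lemma}

\begin{proof}
By Lemma \ref{monomial}, $u_y\rtimes\tau$ is irreducible for $0\leq y<\frac12$. So $M(y,\tau)$ is a real scalar function times a holomorphic family of isomorphisms that equals the identity at $y=0$. Insert this into \eqref{product}.

The $\varepsilon$-factor is a positive function times a sign. This sign, like any sign due to the choice of Weyl group representatives, depends only on the degree of $\Sigma$ and on its central character at $-1$. These are the same for all $m\in\cM$, so the signs can be absorbed into $c$.

We obtain the stated factorization, with $\cN_m(y)$ holomorphic and bijective on $[0,\frac12)$. Since $\sN(\Sigma,u)\sN(u,\Sigma)=1$, the operator $\cN_m(0)$ is a positive scalar. The Hermitian forms defined by $\cN_m(y)$ are nondegenerate and continuous in $y$, hence positive definite.
\end{proof}

\begin{proposition}\label{cs}
If $\epsilon(u,m)$ is the same for all $m\in\cM$, then every irreducible constituent of $u_{1/2}\rtimes X$ is unitary.
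\end{proposition}

\begin{proof}
Let $y<\frac12$ be close to $\frac12$. By Lemma \ref{factor} and naturality, $M(y,U\rtimes X)$ defines a definite form. The operator $\sN(U,u_{-y})$ is proportional to the adjoint of $\sN(u_y,U)$, as both intertwine the same irreducible representations. By \eqref{product}, the form is therefore proportional to the one induced from the inner product of $U$ and the form of $M(y,X)$. An induced form is definite only if the inducing form is. So $u_y\rtimes X$ is unitary. All constituents at the end of a complementary series are unitary.
\end{proof}

\subsection{Separating the signs}
Let $U'$ be a multiplier and $X'$ an irreducible summand of $U'\rtimes X$. Every constituent of $U\rtimes X'$ is one of the irreducible representations $U'\rtimes(m\cdot\tau)$ with $m\in\cM$, and $m$ can be read off from its Langlands parameter. Let $\cM(X')$ be the set of $m$ that occur. These sets cover $\cM$ as $X'$ varies.

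\begin{lemma}\label{separate}
There is a multiplier $U'$, all of whose factors are twists of $u$, such that $\epsilon(u,\cdot)$ is constant on each set $\cM(X')$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_r$ be the zeros and poles in $(0,\frac12)$ of all the functions $\ell_m$. Put $y_0=0$ and
\[
U'=u\times\prod_{i=1}^r(u_{y_i}\times u_{-y_i}).
\]
It suffices to show that the order of $\ell_m$ at each $y_i$ with $i\geq1$, and the sign of $\ell_m$ just to the right of $0$, are constant on $\cM(X')$. Fix $i\geq0$ and write $U'\simeq U''\times u_{y_i}$. Then $X'$ is a constituent of $U''\rtimes A$ for some irreducible constituent $A$ of $u_{y_i}\rtimes X$. So it is enough to prove constancy on those $m$ for which $u_{y_i}\rtimes(m\cdot\tau)$ occurs in $U\rtimes A$.

Let $i\geq1$. The representation $A$ occurs in some layer of the Jantzen filtration defined by $M(y,X)$ at $y_i$. Induction with $U$ is exact. By \eqref{product}, it carries this filtration to that of $M(y,U\rtimes X)$, up to a shift. By Lemma \ref{factor}, each layer of the latter is the sum of the $u_{y_i}\rtimes(m\cdot\tau)$ for which $\ell_m$ has one fixed order at $y_i$. This proves the claim for $i\geq 1$.

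Let $i=0$. The operator $M(-y,X)M(y,X)$ is scalar, because $u_y\rtimes X$ is irreducible for generic $y$. By \eqref{product} the same holds with $U\rtimes X$ in place of $X$. Lemma \ref{factor} then shows that all the $\ell_m$ have the same order at $0$. The leading coefficient $M_0$ of $M(y,X)$ at $0$ is an endomorphism of $u\rtimes X$, and $A$ occurs in one of its generalized eigenspaces. By \eqref{product}, $U\rtimes M_0$ is conjugate to a multiple of the leading coefficient of $M(y,U\rtimes X)$. The latter acts on $u\rtimes(m\cdot\tau)$ by a fixed constant, times a positive number, times the leading coefficient of $\ell_m$. So that leading coefficient has constant sign on the $m$ in question.
\end{proof}

\subsection{Two identities}
Fix an integer $j\geq1$. For a representation $Y$ of finite length, let $E_j(Y)$ be the largest $e\geq0$ such that some Jacquet module of $Y$ has a constituent
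\[
\chi\ab^{-\nu_1}\otimes\dots\otimes\chi\ab^{-\nu_e}\otimes Y',\qquad j<\nu_1,\dots,\nu_e<j+1 .
\]
It is the maximum of $E_j$ over the constituents of $Y$, and it vanishes for $Y$ of good parity. By (S3) and Tadi\'c's formula for Jacquet modules \cite{Ta2},
\begin{equation}\label{E}
E_j(u_\chi(a,b)_x\rtimes Y)=E_j(Y)+\#\bigl\{\delta=\pm1:\ j<\tfrac{b-a}2+\delta x<j+1\bigr\},
\end{equation}
while Speh representations with $\rho\neq\chi$ contribute nothing. In particular $E_j(m\cdot\tau)=E_j(m)$. Put
\[
v^j=u_\chi(2,2j+1).
\]

\begin{lemma}\label{identities}
Let $P_j(m)=\epsilon(\chi_{2j},m)\,\epsilon(\chi_{2j+2},m)$.
\begin{enumerate}
\item $P_j(m)=(-1)^{\deg_{\chi_{2j+1}}m}\,\epsilon(v^j,m)$ for every monomial $m$.
\item $(-1)^{E_j(m)}P_j(m)$ is the same for all $m\in\cM$.
\end{enumerate}
Moreover, for a given $m$ we have $\epsilon(\chi_{2j},m)=1$ for all large $j$.
\end{lemma}

\begin{proof}
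We write $\langle\,\cdot\,\rangle$ for $1$ if the enclosed statement is true and $0$ otherwise.

The sign $\epsilon(u,m)$ is $-1$ to the number of real poles of $L(s,u\times\phi_\Sigma)$ in $(y,y+1)$, for $y<\frac12$ close to $\frac12$. Only atoms $u_\chi(a,b)_x$ give real poles. For such an atom, each summand $S_{a'}\boxtimes S_{b'}$ of $(S_{a_0}\otimes S_a)\boxtimes(S_{b_0}\otimes S_b)$ gives the poles $h\pm x$, where
\[
h=\tfrac{b'-a'}2,\ \tfrac{b'-a'}2-1,\ \dots,\ 1-\tfrac{a'+b'}2 .
\]
If $u_\chi(a,b)$ is bad, the $h$ are integers, and the only poles in the interval are pairs $1\pm x$. If it is good, the $h$ are half-integers. The poles in the interval are then $\frac12+x$, present if $b'-a'\geq1$, and $\frac32-x$, present if $b'-a'\geq3$. Hence
\[
\epsilon(u,m)=\prod(-1)^{n(u,w)},
\]
where the product is over the atoms $w_x$ of $m$ with $w=u_\chi(a,b)$ good, and $n(u,w)$ is the number of summands with $b'=a'+1$. The Clebsch--Gordan rule gives
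\begin{align*}
n(\chi_{2j},w)&=\langle S_{2j}\subset S_{a+1}\otimes S_b\rangle,\\
n(v^j,w)&=\langle S_{2j+1}\subset S_{a+2}\otimes S_b\rangle+\langle a\geq2\rangle\langle S_{2j+1}\subset S_a\otimes S_b\rangle .
\end{align*}
The first formula proves the last assertion of the lemma. The sum $n(\chi_{2j},w)+n(\chi_{2j+2},w)$ is the multiplicity of $S_{2j+1}$ in
\[
S_2\otimes S_{a+1}\otimes S_b=(S_{a+2}\oplus S_a)\otimes S_b .
\]
So it equals $n(v^j,w)+\langle w=\chi_{2j+1}\rangle$, which proves (1).

For (2), put $d=b-a$. From the first formula,
\begin{equation}\label{e1}
n(\chi_{2j},w)+n(\chi_{2j+2},w)\equiv\langle a+b=2j\rangle+\langle d=2j+2\rangle+\langle d=-2j\rangle\pmod 2 .
\end{equation}
By \eqref{E}, an atom with $w$ bad contributes an even number to $E_j(m)$, and an atom with $w$ good contributes
\begin{equation}\label{e2}
\langle d=2j\rangle+\langle d=2j+2\rangle .
\end{equation}
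For $i\geq0$, let $I_i(m)$ be the number of elements $\chi\ab^\nu$ of the support of $\Sigma$ with $i<|\nu|<i+1$, counted with multiplicity. This number is the same for all $m\in\cM$, since they are constituents of one induced representation. An atom with $w$ bad contributes an even number to $I_i$. An atom with $w$ good contributes the sum of the multiplicities of the exponents $i$ and $i+1$ in $w$. This sum is congruent to $\langle|d|\leq2i\leq a+b-2\rangle$. The contribution of such an atom to $I_{j-1}+I_j$ is therefore congruent to
\begin{equation}\label{e3}
\langle a+b=2j\rangle+\langle d=2j\rangle+\langle d=-2j\rangle .
\end{equation}
The sum of \eqref{e1}, \eqref{e2} and \eqref{e3} is even. Thus $(-1)^{E_j(m)}P_j(m)=(-1)^{I_{j-1}(m)+I_j(m)}$, which proves (2).
\end{proof}

\subsection{Constancy of the sign}
We can now prove the main result of this section. Its conclusion depends only on $\beta$, so it can afterwards be used with a different $\tau$.

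\begin{proposition}\label{const}
Let $l\geq1$ be odd. Suppose that $\beta\cdot\tau$ is unitary, and that $\deg_{\chi_e}m$ is even for all $m\in\cM$ and all odd $e\geq l+2$. Then for every odd $k\geq l$, the sign $\epsilon(\chi_{k+1},m)$ is the same for all $m\in\cM$.
\end{proposition}

\begin{proof}
Fix $j\geq\frac{l+1}2$. We show that the parity of $E_j$ is constant on $\cM$. Apply Lemma \ref{separate} to $u=v^j$, and let $X'$ be an irreducible summand of $U'\rtimes X$. By the hypothesis and Lemma \ref{identities}(1), $P_j=\epsilon(v^j,\cdot)$ on $\cM$. By Lemma \ref{identities}(2), the parity of $E_j$ is then constant on $\cM(X')$.

We claim that $E_j(X')=E_j(X)$. The factors of $U'$ are $v^j_y$ with $|y|<\frac12$. For these, $\frac{b-a}2\pm y$ lies in $(j-1,j)$. So by \eqref{E}, induction with $U'$ does not change $E_j$, and $E_j(X')\leq E_j(X)$. Conversely, let $e=E_j(X)$. Frobenius reciprocity gives an embedding
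\[
X\hookrightarrow\chi\ab^{-\nu_1}\times\dots\times\chi\ab^{-\nu_e}\rtimes Y,\qquad j<\nu_i<j+1 .
\]
By (S1), $v^j_y\times\chi\ab^{-\nu}$ can be reducible only if $|\nu|=j+\frac32\pm y>j+1$. So $U'$ commutes with every $\chi\ab^{-\nu_i}$. Since $X'$ is a subrepresentation of $U'\rtimes X$, we get
\[
X'\hookrightarrow\chi\ab^{-\nu_1}\times\dots\times\chi\ab^{-\nu_e}\times U'\rtimes Y .
\]
Hence $E_j(X')\geq e$, and the claim follows.

Using \eqref{E} again,
\[
\max_{m\in\cM(X')}E_j(m)=E_j(U\rtimes X')=E_j(U\rtimes X).
\]
Thus every $m\in\cM(X')$ satisfies $E_j(m)\equiv E_j(U\rtimes X)\pmod2$. The right side does not depend on $X'$, and the sets $\cM(X')$ cover $\cM$. So the parity of $E_j$ is constant on $\cM$.

By Lemma \ref{identities}(2), $P_j$ is constant on $\cM$ for every $j\geq\frac{l+1}2$. Finally,
\[
\epsilon(\chi_{k+1},m)=\prod_{j\geq(k+1)/2}P_j(m),
\]
where almost all factors are $1$.
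\end{proof}

\section{Transfer of irreducibility}\label{sec:irr}

We return to the notation of Section \ref{sec:model}.

\begin{proposition}\label{transfer}
Let $\pi_0$ be of Arthur type and let $w$ be a good Speh representation. Let $N$ be large compared with $\pi_0$ and $w$. If $w\rtimes\tau_N$ is irreducible, then $w\rtimes\tau_k$ is irreducible for all odd $k$ with $|l_0(\pi)|\leq k\leq N$.
\end{proposition}

\begin{proof}
We count summands using Theorems \ref{rows} and \ref{adams}. If $w=u_\rho(a,b)$ with $\rho\neq\chi$, the count depends only on the list of $\rho$, which does not depend on $k$. So let $w=u_\chi(a,b)$, with segment $[A,B]$.

Let $I$ be the set of $\mu\equiv b\pmod2$ for which $\cS[\mu]$ is coherent. After any fixed sequence of exchanges, the values of the rows are affine functions of $\mu$. Each condition \eqref{N} is therefore convex in $\mu$, and $I$ is an interval in $b+2\Z$.

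For large $N$ we have $\cS_N=(\cF,z_N(\eta),\cS)$. By Theorem \ref{rows} and Lemma \ref{large}, the summands of $w\rtimes\tau_N$ correspond to the $\mu\in I$ with $|\mu|\leq\min(a,b)$. By hypothesis there is exactly one such value, say $\mu_0$.

Now suppose $\tau(\cS_k[\mu'])\neq0$. Then $\cS_k[\mu']$ is coherent. Moving $z_k(\eta)$ back to its original position gives the list $(\cF,z_k(\eta),\cS[\mu])$, where
\[
\mu=\begin{cases}\mu'&\text{if }B\geq-\frac{k-1}2,\\ 2\eta-\mu'&\text{if }B<-\frac{k-1}2.\end{cases}
\]
This list is coherent, hence so is its tail, and $\mu\in I$. It remains to show that $\mu=\mu_0$. In the first case this is clear, because $|\mu|=|\mu'|\leq\min(a,b)$.

In the second case $a<b$. Put $e=1-2B=b-a+1$, so that $e\geq k+2$. By Lemma \ref{red}, $\chi_e\rtimes\tau_N$ is reducible. Hence so is
\[
w\times\chi_e\rtimes\tau_N\simeq\chi_e\rtimes\tau(\cS_N[\mu_0]).
\]
By Theorem \ref{rows}, inserting two copies of $z_e(\eta')$ into $\cS_N[\mu_0]$ must give a coherent list for both signs $\eta'$. The new rows have second entry $B$, so they come immediately after the two rows $([A,B],\mu_0)$. Condition \eqref{N} gives
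\[
|\mu_0-\eta'|\leq A-\tfrac{e-1}2=a-1\qquad\text{for }\eta'=\pm1 .
\]
Thus $|\mu_0|\leq a-2$. The neighbours $\mu_0\pm2$ then lie in $[-a,a]$, so they do not belong to $I$. As $I$ is an interval, $I=\{\mu_0\}$, and $\mu=\mu_0$.
\end{proof}

\section{Descent along the tower}\label{sec:desc}

\subsection{The inductive step}

\begin{lemma}\label{common}
For $|l_0(\pi)|\leq k\leq N-2$, the representations $(\chi_{k+1})_{1/2}\rtimes\tau_{k+2}$ and $\chi_{k+2}\rtimes\tau_k$ have an irreducible constituent in common.
\end{lemma}

\begin{proof}
Put $Z=(\chi_{k+1})_{1/2}$ and $t=\frac{k+1}2$. The representation $Z\times\chi\ab^{-t}$ is the space of smooth densities on $\mathbb P^{k+1}(F)$, twisted by $\chi_{k+2}$. Integration maps it onto $\chi_{k+2}$. With Theorem \ref{adams}(2) we get maps
\[
Z\rtimes\tau_{k+2}\hookrightarrow Z\times\chi\ab^{-t}\rtimes\tau_k\twoheadrightarrow\chi_{k+2}\rtimes\tau_k .
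\]
To see that the composite is nonzero, let $\mathrm{ev}:\tau_{k+2}\to\tau_k$ be the nonzero linear map given by evaluation at $1$. Choose $f\in Z\rtimes\tau_{k+2}$ with $\mathrm{ev}(f(1))\neq0$, supported in a small neighbourhood of the base point of the flag variety. The value at $1$ of its image is the integral of $\mathrm{ev}\circ f$ over the closed subvariety $\mathbb P^{k+1}(F)$. For a small enough neighbourhood, this is a positive multiple of $\mathrm{ev}(f(1))$.
\end{proof}

\begin{proposition}\label{step}
Let $\beta$ be weakly real and $|l_0(\pi)|\leq k\leq N-2$. Assume that
\begin{enumerate}
\item $\beta\cdot\tau_{k+2}$ is unitary;
\item $\epsilon(\chi_{k+1},m)$ is the same for all $m\in\cM$;
\item $m\cdot\tau_k$ is unitary for all $m\in\cM$.
\end{enumerate}
Then $X_k=\beta\cdot\tau_k$ is unitary.
\end{proposition}

\begin{proof}
By Theorem \ref{rows}(2), $\chi_{k+2}\rtimes\tau_k=\bigoplus_i\Pi_i$ with the $\Pi_i$ irreducible and pairwise inequivalent. By Lemma \ref{common} we may assume that $\Pi_1$ occurs in $(\chi_{k+1})_{1/2}\rtimes\tau_{k+2}$. By \eqref{jantzen}, $\beta\cdot\Pi_1$ then occurs in $(\chi_{k+1})_{1/2}\rtimes(\beta\cdot\tau_{k+2})$. So $\beta\cdot\Pi_1$ is unitary, by (1), (2) and Proposition \ref{cs}.

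Give $X_k$ a nondegenerate invariant Hermitian form $h$, and give all representations unitarily induced from it the induced forms. The constituents $\beta\cdot\Pi_i$ of $\chi_{k+2}\rtimes X_k$ are Hermitian and have multiplicity one. An isotropic irreducible subrepresentation would occur twice. So every irreducible subrepresentation is nondegenerate, and
\[
\chi_{k+2}\rtimes X_k=\bigoplus_i\beta\cdot\Pi_i
\]
is an orthogonal sum. Replacing $h$ by $-h$ if necessary, we may assume that the form is positive definite on $\beta\cdot\Pi_1$.

Let $Y=U\rtimes X_k$. The irreducible unitary representations $\chi_{k+2}\times U$ and $U\times\chi_{k+2}$ are isomorphic, so there is an isometry
\begin{equation}\label{iso}
\chi_{k+2}\rtimes Y\simeq\bigoplus_iU\rtimes(\beta\cdot\Pi_i).
\end{equation}
The first summand on the right is positive definite.

Let $Y_1\simeq m\cdot\tau_k$ be any irreducible subrepresentation of $Y$. By (3), the form on $Y_1$ is a real multiple of an inner product. The representation $\chi_{k+2}\rtimes Y_1$ is semisimple and contains $m\cdot\Pi_1$. Under \eqref{iso} this subrepresentation lands in the first summand, since all constituents of the other summands have a different good parity part. So the real multiple is positive, and $Y_1$ is positive definite.

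It follows that $Y=Y_1\oplus Y_1^\perp$. The same argument applies to an irreducible subrepresentation of $Y_1^\perp$, and so on. Hence $Y$ is positive definite, and therefore so is $h$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\pi$ be an irreducible unitary representation of $G$ and let $l\geq|l_0(\pi)|$ be odd. Then $\theta_l(\pi)$ is nonzero and unitary.
\end{theorem}

\begin{proof}
The lift is nonzero because $l\geq l_0(\pi)$. By Lemma \ref{gpA}, $\pi_0$ is of Arthur type, so Theorem \ref{adams} applies. We must show that $X_l=\beta\cdot\tau_l$ is unitary. For large $N$, the representation $X_N=\beta\cdot\tau_N$ is unitary by (T2). By the last paragraph of Section \ref{sec:gp}, we may therefore replace $\beta$ by its weakly real part.

Choose $U$ and $\cM$ as in Proposition \ref{laurent}. They depend only on $\beta$. Then choose $N\geq l$, and after it $N'$, so large that Lemma \ref{red} and Proposition \ref{transfer} apply to the finitely many good Speh representations that occur in the monomials of $\cM$.

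Since $U\rtimes X_N$ is unitary, so is $m\cdot\tau_N$ for every $m\in\cM$. Lemma \ref{monomial} now has two consequences.

First, let $w$ be good and suppose that $\deg_wm$ is odd for some $m\in\cM$. Then $w\rtimes\tau_N$ is irreducible. By Proposition \ref{transfer}, so is $w\rtimes\tau_k$ for $l\leq k\leq N$. By the other direction of Lemma \ref{monomial}, $m\cdot\tau_k$ is unitary for all $m\in\cM$ and all these $k$.

Second, let $e\geq l+2$ be odd. If $\chi_e$ occurs in a monomial of $\cM$, then $\chi_e\rtimes\tau_N$ is reducible by Lemma \ref{red}. So $\deg_{\chi_e}m$ is even for all $m\in\cM$. Proposition \ref{const}, with $\tau=\tau_N$, shows that $\epsilon(\chi_{k+1},\cdot)$ is constant on $\cM$ for all odd $k\geq l$.

Thus hypotheses (2) and (3) of Proposition \ref{step} hold for $l\leq k\leq N-2$. Descending from $X_N$, we find that $X_l$ is unitary.
\end{proof}

\begin{remark}\label{sharp}
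Two examples show that $|l_0(\pi)|$ cannot be replaced by $|l_0(\pi)|-2$.

The complementary series representation $\ab^\nu\rtimes\mathbf 1$ of $\mathrm{SL}_2(F)$, with $0<\nu<1$, has $l_0=-1$ in the split tower. Its lift at level $-1$ is the representation of $\Or(1,1)$ induced from $\ab^\nu$, which is not unitary.

For an example at positive level, let $V$ be the sum of a hyperbolic plane and the anisotropic space $V_0$ of dimension $4$. The spherical representation $\pi=\ab^\nu\rtimes\mathbf 1$ of $\Or(V)$ is unitary for $1<\nu<2$, and $l_0(\pi)=-3$. By (T1), $\theta_1(\pi)=\ab^\nu\rtimes\sigma$, where $\sigma$ is the lift of the trivial representation of $\Or(V_0)$ to $\Sp_4(F)$. This $\sigma$ is tempered, with parameter $S_3\oplus S_1\oplus S_1$.

The family $\ab^y\rtimes\sigma$ is irreducible for $0\leq y<2$ with $y\neq1$, so it is unitary for $y<1$. By Kudla's filtration, the Jacquet module of $\sigma$ along $\GL_1$ has only the exponent $0$. So the standard intertwining operators are holomorphic at $y=\pm1$. Their product has a simple zero there, by the formula for the Plancherel measure. The Jantzen filtration at $y=1$ therefore has exactly two nonzero layers, in consecutive degrees. The invariant form is then indefinite for $1<y<2$, and $\theta_1(\pi)$ is not unitary.
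\end{remark}

\end{document}
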